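\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{fact}[subsection]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{problem}[subsection]{Problem}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1.}\quad}

\title{Imaginaries, couplings and randomized structures}
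\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the imaginaries of the Keisler randomization $T^R$ of any complete countable theory $T$, classical or continuous. Up to bounded closure, each is a random hyperimaginary of $T$ (Theorem~\ref{main}). This gives a criterion for weak elimination to the real sorts (Theorem~\ref{real}) and describes the connected components of type-definable subgroups of randomized groups (Theorem~\ref{groups}). We also answer the question of Ealy and Goldbring on preservation of rosiness: for classical $T$, the theory $T^R$ is rosy if and only if $T$ is stable (Theorem~\ref{rosy}). The method adapts an argument of Derakhshan and Hrushovski for infinite products, with independent events in the place of atoms.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Random elements and randomizations}
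The random elements of a structure $M$, over an atomless probability space $\Omega$, form a Boolean-valued model of $T=Th(M)$: a formula is assigned the event on which it holds. If the measure is forgotten, we are in the setting of Feferman and Vaught \cite{FV}. Keisler \cite{Ke} kept the measure, and showed that the resulting theory depends only on $T$ and eliminates quantifiers. This is the \emph{randomization} $T^R$. Ben Yaacov and Keisler \cite{BK} recast it in continuous logic, and Ben Yaacov \cite{BY} allowed $T$ itself to be continuous.

The types of $T^R$ are the probability measures on the type spaces of $T$. Randomization preserves $\aleph_0$-categoricity and stability \cite{BK}, but not simplicity \cite{BY}. Its effect on automorphism groups was found by Ibarluc\'ia \cite{Ib}: a Polish group $G$ is replaced by $L^0(\Omega,G)\rtimes Aut(\Omega)$. Our subject is the quotients that can be defined in $T^R$.

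\subsection{Imaginaries}
In continuous logic, an imaginary is the class of a countable tuple modulo a definable pseudometric \cite{BU}. We work with \emph{hyperimaginaries}, the classes of countable tuples modulo type-definable equivalence relations, which include all imaginaries.

Two kinds are easy to find in $T^R$. If $F$ is a type-definable equivalence relation of $T$, we may identify two random tuples that are almost surely $F$-equivalent. The classes are the \emph{random hyperimaginaries}. We may also divide by a compact group that acts in the same way at all points of $\Omega$. For instance, a uniform random point of the circle can be taken up to a constant rotation.

The problem is whether anything else occurs. Quantifier elimination does not decide it. It presents an equivalence relation as a closed set of measures, and the conditions defining such a set may involve integrals that tie together different parts of $\Omega$. We show that, apart from a bounded ambiguity, this never happens. Write $\dcl$ and $\bdd$ for definable and bounded closure.

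\begin{thm*}
Let $T$ be a complete theory in a countable language.
\begin{enumerate}
\item For every hyperimaginary $e$ of $T^R$ there is a random hyperimaginary $c$ with $\bdd(e)=\dcl(c)$.
\item Assume each sort of $T$ has a $0$-definable element. Then $T^R$ weakly eliminates hyperimaginaries if and only if every hyperimaginary of $T$ is interdefinable with a real tuple.
\item If $T$ is classical, then $T^R$ is rosy if and only if $T$ is stable.
\end{enumerate}
\end{thm*}

These are Theorems \ref{main}, \ref{real} and \ref{rosy}. Part (1) makes no tameness assumption on $T$.

We know of the following earlier cases of (1). Atomless probability algebras, which correspond to a two-element structure with named points, weakly eliminate imaginaries; this goes back to Ben Yaacov, see \cite{BH}. For general $T$, Ben Yaacov \cite{BY} proved that types in $T^R$ are Lascar types. This accounts for the hyperimaginaries that are bounded over a real tuple. The real definable and algebraic closures were computed in \cite{AGK1}. For groups, Berenstein \cite{Be} described the type-definable subgroups of a measure algebra. Berenstein and Mu\~noz \cite{BM} proved that the randomization of a definable group is connected if the theory is stable, or if it is NIP and the group is definably amenable; see \cite{CO} for definably amenable groups without NIP. Theorem~\ref{groups} treats all definable groups, and all type-definable subgroups of their randomizations over countably many parameters.

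Ealy and Goldbring \cite{EG} asked whether $T$ is rosy exactly when $T^R$ is, allowing finitary imaginaries in the latter. The question is raised again in \cite{AGK2}. By (3) the answer is negative, whichever imaginaries are allowed. Part (3) contradicts the main theorem of \cite{AGK2}, which states that $T^R$ is real rosy for o-minimal $T$. We use the definitions of that paper and explain the conflict in Remark~\ref{conflict}.

The idea for (1) comes from the work of Derakhshan and Hrushovski \cite{DH} on infinite products. Given a definable set in a product, they identify two values of one coordinate when substituting one for the other never affects membership. Orthogonality of that coordinate to the rest leaves finitely many classes. Changing one coordinate at a time then shows that these local relations control the set. They reach atomless Boolean algebras through the Stone space, and do not consider measures.

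Here there are no atoms, and a substitution on an arbitrary event changes the type. We therefore substitute on events that are \emph{independent} of the data. This attaches to an equivalence relation $E$ a relation $E^\circ$ of bounded index in it (\S\ref{core}). Changing one piece at a time shows that $E^\circ$ is convex as a set of measures. The main work is to prove that every convex equivalence relation is given pointwise. For this we borrow the use of Markov operators from the theory of joinings. The passage from a relation that is transitive almost everywhere to a true equivalence relation is in the spirit of Weil's group chunk theorem.

\section{Preliminaries}

Throughout, $T$ is a complete theory in a countable language, possibly many-sorted. It may be classical or continuous unless we say otherwise. We add to $T$ a sort consisting of two named elements. Tuples are finite or countable, so the type spaces $S_x(T)$ are compact and metrizable. Let $\M$ and $\N$ be monster models of $T$ and $T^R$. We use $x,y,v,w$ both for variables and for tuples from $\M$. For Lusin's theorem, disintegration and measurable selection we refer to \cite{Kec}.

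\subsection{Types of $T^R$}
Each sort of $T$ gives a sort of random elements of $T^R$. The two-element sort gives the algebra of events, which we present as the measure algebra of a probability space $(\Omega,\Pp)$. (The $[0,1]$-valued random variables of \cite{BY} are coded by tuples of events.)

For a tuple $a$ from $\N$, the values of the formulas of $T$ at $a$ determine a random variable
\[ t(a):\Omega\to S_x(T), \]
up to null sets. Its distribution is denoted by $\law(a)$. If $R\subset S_{xy}(T)$ is Borel, ``$a\,R\,b$ a.s.'' means that $t(a,b)\in R$ almost surely.

\begin{fact}[\cite{BK}, \cite{BY}]\label{qe}
The map $\tp(a)\mapsto\law(a)$ is a homeomorphism from $S_x(T^R)$ onto the space of Borel probability measures on $S_x(T)$, with the weak topology.
\end{fact}

The sources treat one sort and finite tuples. Several sorts are handled in the same way, and countable tuples by an inverse limit.

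By saturation, any probability measure on $S_{xy}(T)$ with marginal $\law(a)$ equals $\law(a,b)$ for some $b$. A random variable $\xi$ with values in a standard Borel space is coded by a tuple of events. Hence we can always find a further random variable with a prescribed conditional law given $\xi$. We can also find arbitrarily large independent families of events, independent of $\xi$. Automorphisms of $\N$ preserve laws, so they preserve all almost sure Borel conditions.

\begin{lem}\label{choice}
Let $\xi$ be a random variable in a standard Borel space $V$, and let $W\subset V\times S_{xy}(T)$ be Borel. Suppose that almost surely some $r$ extending $t(a)$ has $(\xi,r)\in W$. Then there is $b$ with $(\xi,t(a,b))\in W$ a.s.
\end{lem}
\begin{proof}
By the Jankov--von Neumann theorem we may choose $r$, off a null set, as a Borel function of $(\xi,t(a))$. Code this pair by a tuple $u$ of events, so that $r=f(t(u))$ with $f$ Borel. The law of $(t(u),r)$ is a measure on $2^\Nn\times S_{xy}(T)=S_{uxy}(T)$ with marginal $\law(u,a)$. Realize it by $(u,a,b)$. Then $t(a,b)=f(t(u))=r$ a.s.
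\end{proof}

In particular, given a partition of $\Omega$ into events $S_1,\dots,S_n$ and tuples $a_1,\dots,a_n$ of the same sorts, there is a tuple $a$ equal to $a_i$ on $S_i$. If the partition is independent of $t(a_1,\dots,a_n)$, then
\begin{equation}\label{mix}
\law(a)=\sum_i \Pp(S_i)\,\law(a_i).
\end{equation}
This formula will play the part that orthogonality of coordinates plays in \cite{DH}.

\subsection{Hyperimaginaries}
A hyperimaginary is a class $a/E$, where $E$ is an equivalence relation on $\tp(a)$, type-definable without parameters. We write $h\in\dcl(e)$ if all automorphisms fixing $e$ fix $h$, and $h\in\bdd(e)$ if the orbit of $h$ under these automorphisms is small. A theory \emph{weakly eliminates hyperimaginaries} if for each $e$ there is a real tuple $d\in\bdd(e)$ with $e\in\dcl(d)$.

Let $F$ be an equivalence relation of $T$ on tuples of given sorts, type-definable without parameters. Put $b\,F^R\,b'$ if $b\,F\,b'$ a.s. The measures giving mass $1$ to a closed set form a closed set, so $F^R$ is type-definable in $T^R$. A \emph{random hyperimaginary} is a class $b/F^R$. Real tuples are examples.

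\subsection{Couplings}\label{couplings}
Fix a tuple of variables $x$ and a copy $x'$ of it. Put $X=S_x(T)$ and $Y=S_{xx'}(T)$, and let $\pi:Y\to X\times X$ be the restriction map. It is onto. Interchanging $x$ and $x'$ is denoted by $\op$.

Fix a type $p\in S_x(T^R)$, viewed as a measure on $X$. Let $\Pi$ be the compact convex set of probability measures on $Y$ with both marginals $p$. Let $\Delta=\law(a,a)\in\Pi$, where $a\models p$. By Fact~\ref{qe}, a type-definable equivalence relation $E$ on $p$ is a closed subset of $\Pi$, with $a\,E\,b$ if and only if $\law(a,b)\in E$. We call $E$ \emph{convex} if this subset is convex.

\section{Imaginaries in randomizations}

\begin{thm}\label{main}
For every hyperimaginary $e$ of $T^R$ there is a random hyperimaginary $c$ with $\bdd(e)=\dcl(c)$. In particular $e\in\dcl(c)$ and $c\in\bdd(e)$, and $c$ is unique up to interdefinability.
\end{thm}

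We first reduce to convex relations (Lemma~\ref{corelem}), and then show that these are given pointwise (Proposition~\ref{pointwise}). The proof of the theorem is at the end of the section. The next lemma is responsible for the uniqueness.

\begin{lem}\label{bdddcl}
If $c,c'$ are random hyperimaginaries and $c'\in\bdd(c)$, then $c'\in\dcl(c)$.
\end{lem}
\begin{proof}
Write $c=b/F^R$ and $c'=d/F_1^R$. Suppose $\sigma$ fixes $c$ and moves $c'$. Take a large independent family of events $S_i$ of probability $1/2$, independent of $t(b,d,\sigma b,\sigma d)$. Let $(b_i,d_i)$ equal $(\sigma b,\sigma d)$ on $S_i$ and $(b,d)$ elsewhere.

By \eqref{mix}, $(b_i,d_i)$ has the type of $(b,d)$. Also $b_i\,F^R\,b$. So each $d_i/F_1^R$ is conjugate to $c'$ over $c$. For $i\ne j$, the tuples $d_i,d_j$ are $F_1$-inequivalent on the part of $S_i\triangle S_j$ where $d,\sigma d$ are. This event has positive probability. Hence $c'\notin\bdd(c)$.
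\end{proof}

\subsection{Definition of $E^\circ$}\label{core}
Let $E$ be a type-definable equivalence relation on $p$, with notation as in \S\ref{couplings}. For $\mu\in\Pi$ and $\ep\in[0,1]$ put
\[ \mu^{(\ep)}=\ep\mu+(1-\ep)\Delta. \]
If $\mu=\law(a,b)$, this is $\law(a,b')$, where $b'$ is obtained from $a$ by substituting $b$ on an independent event of probability $\ep$. Define
\[ E^\circ=\{\mu\in\Pi:\ \mu^{(\ep)}\in E\text{ for all }\ep\in[0,1]\}. \]

\begin{lem}\label{corelem}
$E^\circ$ is a convex type-definable equivalence relation contained in $E$. Each $E$-class is a union of at most $2^{\aleph_0}$ classes of $E^\circ$.
\end{lem}
\begin{proof}
Clearly $E^\circ$ is closed, contains $\Delta$, is invariant under $\op$, and lies in $E$.

Suppose $a\,E^\circ\,b\,E^\circ\,c$. Take $S$ of probability $\ep$, independent of $t(a,b,c)$. Let $b',c'$ equal $b,c$ respectively on $S$, and $a$ elsewhere. Then
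\[ \law(a,b')=\law(a,b)^{(\ep)},\qquad \law(b',c')=\law(b,c)^{(\ep)}. \]
So $a\,E\,b'\,E\,c'$, and $\law(a,c)^{(\ep)}=\law(a,c')\in E$. This proves transitivity.

For convexity, let $\mu=\law(a,b)$ and $\nu=\law(a,c)$ lie in $E^\circ$, and let $\theta,\ep\in[0,1]$. Take disjoint events $S,S'$ of probabilities $\ep\theta$ and $\ep(1-\theta)$, jointly independent of $t(a,b,c)$. Change $a$ to $b$ on $S$, obtaining $a'$. Then change $a'$ to $c$ on $S'$, obtaining $a''$. The two steps have laws $\mu^{(\ep\theta)}$ and $\nu^{(\ep(1-\theta))}$. Thus
\[ (\theta\mu+(1-\theta)\nu)^{(\ep)}=\law(a,a'')\in E. \]

Finally fix $a_0\models p$, and suppose $\law(a,a_0)=\law(b,a_0)\in E$. Let $b'$ equal $b$ on an event of probability $\ep$ independent of $t(a,b,a_0)$, and $a$ elsewhere. By \eqref{mix}, $\law(b',a_0)=\law(a,a_0)$. So $b'\,E\,a_0\,E\,a$, which gives $\law(a,b)^{(\ep)}\in E$. Hence $a\,E^\circ\,b$. Within the $E$-class of $a_0$, the $E^\circ$-class is therefore determined by the type over $a_0$.
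\end{proof}

\subsection{Convex equivalence relations}
From here through Proposition~\ref{pointwise}, $E$ is convex.

\begin{lem}\label{face}
If $\mu\in E$, $\nu\in\Pi$ and $\nu\le K\mu$ for a constant $K\ge1$, then $\nu\in E$.
\end{lem}
\begin{proof}
Let $n\ge 2K$ and $\ep=1/(n+1)$. Choose $a,b$ with $\law(a,b)=\nu$.

\claim{} The measure $\gamma=\ep\nu+\ep\nu^{\op}+(1-2\ep)\Delta$ lies in $E$.

\smallskip
The measure $\mu'=\frac12(\mu+\Delta)$ lies in $E$ and dominates $\ep\nu+\ep\Delta$. So
\[ \mu'=\ep\nu+\ep\Delta+(1-2\ep)\rho \]
for some $\rho\in\Pi$, say $\rho=\law(c,d)$. Take a partition into three events of probabilities $\ep,\ep,1-2\ep$, independent of $t(a,b,c,d)$. Let $(d_1,d_2,d_3)$ equal
\[ (a,b,b),\qquad (b,b,a),\qquad (c,d,c) \]
on the three parts respectively. Then $\law(d_1,d_2)=\law(d_3,d_2)=\mu'$, so $d_1\,E\,d_3$. Since $\law(d_1,d_3)=\gamma$, the claim follows.

\smallskip
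Thus we may apply $\nu$ on one small event if we apply $\nu^{\op}$ on another. We now do so repeatedly, always using the same event for $\nu^{\op}$.

Both marginals of $\nu^{\op}$ are $p$, so there are $c_0,\dots,c_n$ with $\law(c_{i-1},c_i)=\nu^{\op}$. Take a partition $S_0,\dots,S_n$ into events of probability $\ep$, independent of $t(a,b,c_0,\dots,c_n)$. For $0\le i\le n$ let
\[ a_i=\begin{cases} c_i&\text{on }S_0,\\ b&\text{on }S_1\cup\dots\cup S_i,\\ a&\text{on }S_{i+1}\cup\dots\cup S_n.\end{cases} \]
Then $\law(a_{i-1},a_i)=\gamma$ for $1\le i\le n$. Hence
\[ \law(a_0,a_n)=(1-\ep)\nu+\ep\law(c_0,c_n)\in E. \]
Letting $n\to\infty$ gives $\nu\in E$, as $E$ is closed.
\end{proof}

Next we find the part of $t(a)$ that is determined by the class of $a$.

\begin{lem}\label{markov}
There is a Borel map $\tau:X\to2^\Nn$ with the following properties. Write $p=\int p_z\,d\eta(z)$ for the disintegration over $\tau$, and put $\lambda=\int p_z\times p_z\,d\eta(z)$.
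\begin{enumerate}
\item If $a\,E\,b$, then $\tau(t(a))=\tau(t(b))$ a.s.
\item Some $\mu\in E$ has $\pi_*\mu=\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\mu=\law(a,b)\in E$, let $U_\mu$ be the Markov operator on $L^2(X,p)$ given by
\[ (U_\mu f)(t(a))=\mathbb E\,[f(t(b))\mid t(a)]. \]
It determines $\pi_*\mu$. The map $\mu\mapsto U_\mu$ is affine and continuous for the weak operator topology. So its image $\mathcal U$ is a compact convex metrizable set of contractions.

The set $\mathcal U$ is closed under products. Indeed, let $\mu=\law(a,b)$ and $\nu$ lie in $E$. Disintegrate $\nu=\int\nu_q\,dp(q)$ over its first marginal. Choose a random $r\in Y$ whose conditional law given $t(a,b)$ is $\nu_{t(b)}$. By amalgamation of types in $T$ and Lemma~\ref{choice}, there is $c$ with $t(b,c)=r$. Then $a\,E\,b\,E\,c$, and the operator of $\law(a,c)$ is $U_\mu U_\nu$.

Let $(U_n)_{n\ge1}$ be dense in $\mathcal U$, and put $U=\sum2^{-n}U_n\in\mathcal U$. By the mean ergodic theorem, the orthogonal projection $P$ onto the fixed space of $U$ lies in $\mathcal U$. By strict convexity of the Hilbert norm, a vector fixed by $U$ is fixed by each $U_n$, and hence by all of $\mathcal U$.

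For real $f\in L^2(X,p)$ and $\mu=\law(a,b)\in E$ we have
\[ \mathbb E\,|f(t(a))-f(t(b))|^2=2\|f\|^2-2\langle U_\mu f,f\rangle. \]
So $f$ is fixed by $\mathcal U$ exactly when $f(t(a))=f(t(b))$ a.s.\ for all $a\,E\,b$. Such functions form the $L^2$ space of a sub-$\sigma$-algebra. Let $\tau$ generate this algebra modulo null sets. Then (1) holds. Moreover $P$ is conditional expectation given $\tau$, and the corresponding measure on $X\times X$ is $\lambda$. This gives (2).
\end{proof}

\begin{lem}\label{support}
There is a Borel set $G\subset Y$ with $G^{\op}=G$ such that:
\begin{enumerate}
\item each fibre $G_j=G\cap\pi^{-1}(j)$, $j\in X\times X$, is nonempty and compact, and $j\mapsto G_j$ is a Borel map to the space of compact subsets of $Y$;
\item if $\nu\in\Pi$ and $\pi_*\nu=\lambda$, then $\nu\in E$ if and only if $\nu(G)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\mathcal D=\{\nu\in E:\pi_*\nu=\lambda\}$ is nonempty, compact, convex and invariant under $\op$. Take a dense sequence $(\mu^n)_{n\geq 1}$ in it, and put
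\[ \mu=\sum_{n\geq 1}2^{-n-1}\bigl(\mu^n+(\mu^n)^{\op}\bigr)\in\mathcal D. \]
Disintegrate $\mu=\int\mu_j\,d\lambda(j)$ over $\pi$. Using a Borel section of $\pi$ on a null set, we arrange that $\mu_j$ is a probability measure on $\pi^{-1}(j)$ for every $j$. By averaging, we also arrange that $\mu_{j^{\op}}=\mu_j^{\op}$ for every $j$. Let $G_j=\supp\mu_j$ and $G=\bigcup_j G_j$. Then $G$ is symmetric and Borel, and (1) holds.

Let $\nu\in\mathcal D$. By Lusin's theorem there are compact sets $L\subset X\times X$, with $\lambda(L)$ arbitrarily close to $1$, on which $j\mapsto G_j$ is continuous. The set $G\cap\pi^{-1}(L)$ is then closed. Since $\mu^n\ll\mu$, it has $\mu^n$-measure $\lambda(L)$ for every $n$. By density its $\nu$-measure is at least $\lambda(L)$. Hence $\nu(G)=1$.

Conversely, let $\nu=\int\nu_j\,d\lambda(j)$ satisfy $\nu(G)=1$. Fix a metric on $Y$ of diameter at most $1$, and fix $\delta>0$. Take a finite continuous partition of unity $(f_k)$ on $Y$ whose supports have diameter less than $\delta$. For almost all $j$, the measure $\nu_j$ is carried by $\supp\mu_j$, so $\nu_j(f_k)>0$ implies $\mu_j(f_k)>0$. Put
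\[ \nu'_j=\sum_{k:\ \nu_j(f_k)>0}\frac{\nu_j(f_k)}{\mu_j(f_k)}\,f_k\,\mu_j . \]
This is a probability measure on $\pi^{-1}(j)$. It differs from $\nu_j$ by at most $\delta$ on $1$-Lipschitz functions, and $\nu'_j\le K(j)\mu_j$ for a finite measurable function $K(j)$.

Choose $K\ge1$ with $\lambda\{j:K(j)>K\}<\delta$, and redefine $\nu'_j=\mu_j$ on this set. Then $\nu'=\int\nu'_j\,d\lambda(j)$ lies in $\Pi$, and $\nu'\le K\mu$. By Lemma~\ref{face}, $\nu'\in E$. As $\delta\to0$ these measures tend to $\nu$, so $\nu\in E$.
\end{proof}

For tuples from $\M$, write $x\,G\,y$ if $\tp(x,y)\in G$. This relation is symmetric. Since all fibres are nonempty, every $x$ is $G$-related to some realization of any given $q\in X$.

Call $(q_1,q_2,q_3)\in X^3$ \emph{transitive} if, for all $x_i\models q_i$, whenever two of the three pairs are $G$-related, so is the third. This does not depend on the order of the triple.

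\begin{lem}\label{triples}
Almost every triple is transitive, for the measure $\lambda_3=\int p_z\times p_z\times p_z\,d\eta(z)$.
\end{lem}
\begin{proof}
The set of non-transitive triples is analytic, hence measurable. Suppose it is not null. By symmetry there is a Borel set $B$ with $\lambda_3(B)>0$ in which every triple has realizations satisfying $x_1\,G\,x_2\,G\,x_3$ but not $x_1\,G\,x_3$. Any triple at all has realizations with $x_1\,G\,x_2\,G\,x_3$.

Take $\xi$ with law $\lambda_3$. By Lemma~\ref{choice} there are $a_1,a_2,a_3$ such that $(t(a_1),t(a_2),t(a_3))=\xi$ and $a_1\,G\,a_2\,G\,a_3$ a.s., while $a_1\,G\,a_3$ fails on the event $\xi\in B$. Each pair of coordinates of $\xi$ has law $\lambda$. Lemma~\ref{support} gives $a_1\,E\,a_2\,E\,a_3$, and then $a_1\,G\,a_3$ a.s. This is a contradiction.
\end{proof}

\begin{prop}\label{pointwise}
Let $E$ be convex. There are compact sets $K_0\subset K_1\subset\cdots$ in $X$ with $p(\bigcup K_n)=1$, and an invariant equivalence relation $F$ on the tuples of $\M$ with type in $\bigcup K_n$, such that:
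\begin{enumerate}
\item the restriction of $F$ to the tuples with type in $K_n$ is type-definable, for each $n$;
\item for $a,b\models p$, we have $a\,E\,b$ if and only if $a\,F\,b$ a.s.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal T$ be a Borel set of transitive triples with $\lambda_3(\mathcal T)=1$. By Fubini's theorem and measurable selection there is a Borel map $s:2^\Nn\to X$ such that, for $\eta$-almost all $z$, we have $(s(z),q,q')\in\mathcal T$ for $(p_z\times p_z)$-almost all $(q,q')$. Then the Borel set
\[ X_0=\{q\in X:\ (s(\tau q),q,q')\in\mathcal T\text{ for $p_{\tau q}$-almost all }q'\} \]
has $p$-measure $1$. By Lusin's theorem, choose increasing compact sets $K_n\subset X_0$, with union of measure $1$, on each of which $\tau$ and $q\mapsto G_{(q,s(\tau q))}$ are continuous.

For $x$ with type in $\bigcup K_n$, put $z(x)=\tau(\tp(x))$ and
\[ N(x)=\{w\models s(z(x)):\ x\,G\,w\}. \]
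This set is nonempty. Define $x\,F\,y$ to mean that $z(x)=z(y)$ and $N(x)=N(y)$. This is an invariant equivalence relation.

Say that a tuple $v$ is \emph{good for} $x$ if $(s(z(x)),\tp(x),\tp(v))\in\mathcal T$. For such $v$, transitivity gives two implications:
\begin{itemize}
\item[(a)] if $w\,G\,v$ for some $w\in N(x)$, then $x\,G\,v$;
\item[(b)] if $x\,G\,v$, then $N(x)=\{w\models s(z(x)):\ w\,G\,v\}$.
\end{itemize}

\claim{1} If $z(x)=z(y)$ and $N(x)$ meets $N(y)$, then $x\,F\,y$.

\smallskip
Take $w\in N(x)\cap N(y)$. By the definition of $X_0$, there is a type $q'$ whose realizations are good for both $x$ and $y$. Choose $v\models q'$ with $w\,G\,v$. By (a), $x\,G\,v$ and $y\,G\,v$. By (b), $N(x)=N(y)$.

\smallskip
The set of types $\tp(x,w)$ with $\tp(x)\in K_n$ and $w\in N(x)$ is $\bigcup_{q\in K_n}G_{(q,s(\tau q))}$, which is compact. By Claim 1 and the continuity of $\tau$, the restriction of $F$ to $K_n$ is the projection of a compact set of types $\tp(x,y,w)$. This proves (1).

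\claim{2} Suppose $z(x)=z(y)$, the tuple $v$ is good for both $x$ and $y$, and $x\,G\,v$. Then $x\,F\,y$ if and only if $y\,G\,v$.

\smallskip
If $y\,G\,v$, apply (b) to $x$ and to $y$. If $x\,F\,y$, take $w\in N(x)=N(y)$. Then $w\,G\,v$ by (b), and so $y\,G\,v$ by (a).

\smallskip
Now let $a,b\models p$. Both conditions in (2) imply that $\tau(t(a))=\tau(t(b))$ a.s. So assume this, and call the common value $\zeta$. By Lemma~\ref{choice}, choose $c$ such that $t(c)$ has conditional law $p_\zeta$ given $t(a,b)$, and $a\,G\,c$ a.s.

Both $(t(a),t(c))$ and $(t(b),t(c))$ have law $\lambda$. In particular $a\,E\,c$, by Lemma~\ref{support}. Almost surely, the realizations of $t(a,b,c)$ satisfy the hypotheses of Claim 2. Using Lemma~\ref{support} once more, we get
\[ a\,E\,b\iff b\,E\,c\iff b\,G\,c\ \text{a.s.}\iff a\,F\,b\ \text{a.s.}\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
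Let $e=a/E$ with $a\models p$, and put $e^\circ=a/E^\circ$. By Lemma~\ref{corelem}, $e\in\dcl(e^\circ)$ and $e^\circ\in\bdd(e)$. Apply Proposition~\ref{pointwise} to $E^\circ$, obtaining $K_n$ and $F$. We must replace $F$ by a type-definable relation.

For $u\in2^\Nn$, let $n(u)$ be the position of the first $1$, with $n(u)=\infty$ if there is none. Put $(x,u)\,F_*\,(y,u')$ if $n(u)=n(u')$ and one of the following holds:
\begin{itemize}
\item $n(u)=\infty$;
\item $x=y$;
\item $n(u)<\infty$, both $\tp(x)$ and $\tp(y)$ lie in $K_{n(u)}$, and $x\,F\,y$.
\end{itemize}
This is an equivalence relation. It is closed for each finite value of $n(u)$, and it contains all pairs with $n(u)=n(u')=\infty$. So it is type-definable.

For $x$ in the domain of $F$, let $m(x)$ be the least $n$ such that the $F$-class of $x$ contains a tuple with type in $K_n$. This is constant on $F$-classes. It depends only on $\tp(x)$, and the dependence is Borel because $F$ is $\sigma$-compact. By Lemma~\ref{choice} there are $a'$ and a tuple $u$ of events such that, almost surely,
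\[ n(u)=m(a),\qquad a'\,F\,a,\qquad t(a')\in K_{n(u)}. \]
For any automorphism $\sigma$ of $\N$, the same conditions hold for $(\sigma a,\sigma a',\sigma u)$. Hence
\[ a\,E^\circ\,\sigma a\iff a\,F\,\sigma a\ \text{a.s.}\iff (a',u)\,F_*\,(\sigma a',\sigma u)\ \text{a.s.} \]
So $e^\circ$ is interdefinable with the random hyperimaginary $c=(a',u)/F_*^R$. We have shown that $e\in\dcl(c)$ and $c\in\bdd(e)$. In particular $\dcl(c)\subset\bdd(e)=\bdd(c)$.

Conversely, let $h\in\bdd(c)$. Applying the above to $h$, we find a random hyperimaginary $c'$ with $h\in\dcl(c')$ and $c'\in\bdd(h)\subset\bdd(c)$. By Lemma~\ref{bdddcl}, $c'\in\dcl(c)$. Therefore $h\in\dcl(c)$.
\end{proof}

\begin{rem}
In general $c$ cannot be taken in $\dcl(e)$. Let $e$ be the unordered pair consisting of an event of probability $1/2$ and its complement. The event lies in $\bdd(e)$ but not in $\dcl(e)$.
\end{rem}

\section{Elimination to the real sorts}

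\begin{thm}\label{real}
Assume each sort of $T$ has a $0$-definable element. The following are equivalent.
\begin{enumerate}
\item Every hyperimaginary of $T$ is interdefinable with a real tuple.
\item $T^R$ weakly eliminates hyperimaginaries.
\end{enumerate}
\end{thm}
\begin{proof}
Let $F$ be a type-definable equivalence relation of $T$ in the variables $x$, and let $y$ be another tuple of variables. Let $W\subset S_{xy}(T)$ consist of the types $r$ such that, for all realizations $(x,y)$ and $(x',y')$ of $r$,
\[ x\,F\,x'\iff y=y'. \]
Thus $r\in W$ says that $y$ is interdefinable with $x/F$. Each of the two implications fails on a $\sigma$-compact set of types, so $W$ is Borel.

Assume (1). By Theorem~\ref{main} it suffices to show that each $c=b/F^R$ is interdefinable with a real tuple. Call two types in $X=S_x(T)$ equivalent if they have $F$-related realizations. This is a closed equivalence relation on $X$, so it has a Borel transversal $X_1$. By Lemma~\ref{choice} we may change $b$ within its class so that $t(b)\in X_1$ a.s.

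Let $y$ have infinitely many variables of each sort. By (1), padding with $0$-definable elements, every $q\in X$ has an extension in $W$. So there is a Borel map $f$ such that $f(q)\in W$ extends $q$ for $\law(b)$-almost all $q$. Choose $d$ with $t(b,d)=f(t(b))$. Choose a tuple $u$ of events such that $t(u)$ is the image of $t(b)$ under a Borel injection $X\to2^\Nn$.

If an automorphism $\sigma$ fixes $c$, then $t(\sigma b)=t(b)$, since these types are equivalent and lie in $X_1$. So $\sigma$ fixes $u$. On the other hand, any $\sigma$ that fixes $u$ satisfies $t(\sigma b,\sigma d)=t(b,d)\in W$ a.s., and so fixes $c$ exactly when it fixes $d$. Thus $c$ is interdefinable with $(u,d)$.

Assume (2). Let $x/F$ be a hyperimaginary of $T$, with $x\models q$, and extend $F$ by equality outside $q$. Take $b$ with $t(b)=q$ a.s., and put $c=b/F^R$. By (2) and Lemma~\ref{bdddcl}, $c$ is interdefinable with a real tuple $d$.

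Suppose one of the two implications defining $W$ fails for $t(b,d)$ with positive probability. By Lemma~\ref{choice}, choose $(b',d')$ witnessing the failure on that event and equal to $(b,d)$ elsewhere. Then $t(b',d')=t(b,d)$, so an automorphism takes $(b,d)$ to $(b',d')$. It fixes exactly one of $c$ and $d$, which is impossible. Hence $t(b,d)\in W$ a.s., and $q$ has an extension in $W$.
\end{proof}

\begin{example}
Stable classical theories eliminate hyperimaginaries in favour of imaginaries \cite{PP}. So the randomizations of $ACF_p$ and $DCF_0$ weakly eliminate hyperimaginaries, and in particular imaginaries.

Elimination of ordinary imaginaries in $T$ is not enough, in contrast with the Boolean-valued case of \cite{DH}. In a real closed field, consider a positive infinite element $x$ modulo infinitesimals. A $0$-definable function that is constant on this class is eventually constant. So only $0$-definable field elements are definable over the class, although the class is moved by automorphisms. Hence (1) fails for $RCF$, and so does (2).
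\end{example}

\subsection{Definable groups}
Let $T$ be classical, and let $\Gamma$ be a $0$-definable group. Its randomization $\Gamma^R$ consists of the random elements lying almost surely in $\Gamma$. Let $m$ be a tuple from $\N$. Call a subgroup $H\le\Gamma^R$ \emph{pointwise over $m$} if
\[ H=\{g:\ t(m,g)\in W\text{ a.s.}\}, \]
where $W$ is a Borel set of types such that $\{\gamma:\tp(y,\gamma)\in W\}$ is a type-definable subgroup of $\Gamma$ for each $y$ from $\M$.

\begin{thm}\label{groups}
Let $H\le\Gamma^R$ be type-definable over a tuple $m$. Then $H$ has a smallest type-definable subgroup of bounded index, with arbitrary parameters allowed, and this subgroup is pointwise over $m$. The group $\Gamma^R$ has no proper type-definable subgroup of bounded index.
\end{thm}
\begin{proof}
We first find a type-definable subgroup $H^\circ\le H$ that has bounded index and is pointwise over $m$.

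Add to $T$ a sort $P$ carrying a regular right action of $\Gamma$, with no other structure. The automorphisms fixing the old sorts act transitively on $P$, and all automorphisms of the old sorts extend. So for $x\in P$ and $y$ from the old sorts, $\tp(x,x\gamma,y)$ is determined by $\tp(y,\gamma)$.

Take a random element $a$ of $P$, and put $p=\law(a,m)$. On $p$, let $(a_1,m_1)\,E\,(a_2,m_2)$ if $m_1=m_2$ and $a_2\in a_1H(m_1)$. Here $H(m_1)$ is the conjugate of $H$ defined over $m_1$. Apply Proposition~\ref{pointwise} to $E^\circ$.

If $\tp(x,y)$ lies in some $K_n$, put
\[ \Gamma_y=\{\gamma:\ (x,y)\,F\,(x\gamma,y)\}. \]
Otherwise put $\Gamma_y=\{1\}$. The set $\Gamma_y$ is type-definable and does not depend on $x$. Since $F$ is an equivalence relation, it is a subgroup. Now
\[ H^\circ=\{g:\ (a,m)\,E^\circ\,(ag,m)\} \]
is the pointwise subgroup given by the $\Gamma_y$. It is type-definable over $m$ and lies in $H$. Its cosets in $H$ correspond to the $E^\circ$-classes within one $E$-class, so its index is bounded.

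Next, let $H_0$ be any pointwise subgroup over $m$ that is type-definable over $m$, and let $H_1\le H_0$ be type-definable of bounded index. We claim that $H_1=H_0$. Every type-definable subgroup is an intersection of subgroups type-definable over countable sets. So we may assume $H_1$ is defined over a tuple $m_1$, and we can form $H_1^\circ$.

Suppose $g\in H_0\smallsetminus H_1^\circ$. Take a large independent family of events $S_i$ of probability $1/2$, independent of $t(g,m_1)$. Let $g_i$ equal $g$ on $S_i$ and $1$ elsewhere. Then $g_i\in H_0$. For $i\neq j$, the element $g_i^{-1}g_j$ equals $g$ on $S_j\smallsetminus S_i$, so it is not in the pointwise group $H_1^\circ$. This contradicts bounded index, and proves the claim.

Applying the claim to $H_0=H^\circ$ shows that $H^\circ$ lies in every type-definable subgroup of $H$ of bounded index. Applying it to $H_0=\Gamma^R$ gives the last assertion.
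\end{proof}

\section{Thorn-forking in randomizations}

Let $T$ be a classical one-sorted theory. Fix any collection of real and imaginary sorts of $T^R$ that includes the sort of random elements, and compute $\acl$ in these sorts.

We follow \cite{EG} and \cite[\S2]{AGK2}. The set $A$ is \emph{$M$-independent} from $B$ over $C$ if
\[ \acl(AD)\cap\acl(BD)=\acl(D)\quad\text{whenever }C\subset D\subset\acl(BC). \]
Thorn-independence is obtained from this relation by forcing the extension axiom, and it implies $M$-independence. A relation has \emph{local character} if for each $A$ there is $\kappa$ such that, for every $B$, the set $A$ is independent from $B$ over some $C\subset B$ with $|C|\le\kappa$. The theory is \emph{rosy}, in the chosen sorts, if thorn-independence has local character. With only the real sorts, this is called real rosiness.

\begin{thm}\label{rosy}
For any such choice of sorts, $T^R$ is rosy if and only if $T$ is stable.
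\end{thm}

The proof does not use Theorem~\ref{main}. It rests on the observation behind Lemma~\ref{corelem}: mixing two tuples that have the same type over a set leaves that type unchanged.

\begin{proof}
If $T$ is stable, so is $T^R$ \cite{BK}. Stable continuous theories are rosy, in any of these senses \cite{EG}.

Suppose $T$ is unstable, and fix $c_0\ne c_1$ in $\M$. There are a formula $\varphi$ and a sequence $(x_i,y_i)$, indiscernible over $c_0c_1$, such that $\varphi(x_i,y_j)$ holds exactly when $i<j$. Given an infinite cardinal $\kappa$, stretch the sequence so that its index set consists of a copy of $\kappa^+$, then a point $*$, then a reversed copy of $\kappa^+$.

For $\alpha<\kappa^+$, let $l_\alpha$ and $r_\alpha$ be the $y$-terms with index $\alpha$ in the left and right copies. Put $a=x_*$. Then $\varphi(a,r_\alpha)$ holds and $\varphi(a,l_\alpha)$ fails. By indiscernibility,
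\begin{equation}\label{same}
l_\alpha\text{ and }r_\alpha\text{ have the same type over }\{c_0,c_1\}\cup\{l_\beta,r_\beta:\beta<\alpha\}.
\end{equation}
Regard all these as random elements with constant joint type. The type of $a$ in $T^R$ does not depend on $\kappa$, so by homogeneity we may use the same $a$ for every $\kappa$.

Take independent events $S_\alpha$, $\alpha<\kappa^+$, of probability $1/2$. Let $(d_\alpha,u_\alpha)$ equal $(r_\alpha,c_1)$ on $S_\alpha$ and $(l_\alpha,c_0)$ elsewhere. Put
\[ B_\alpha=\{c_0,c_1\}\cup\{d_\beta,u_\beta:\beta<\alpha\},\qquad B=B_{\kappa^+}. \]
Let $C\subset B$ have size at most $\kappa$. Then $C\subset B_\alpha$ for some $\alpha<\kappa^+$. Let $D=B_\alpha\cup d_\alpha$, so that $C\subset D\subset B$.

The event on which $\varphi(a,d_\alpha)$ holds is $S_\alpha$. Hence $u_\alpha\in\dcl(aD)\cap B$.

On the other hand, by \eqref{same}, the pointwise type of any finite tuple from $D$ is a function of the events $S_\beta$ with $\beta<\alpha$. For each $\gamma\ge\alpha$, the element $u_\gamma$ equals $c_0$ or $c_1$ with equal probabilities, independently of these events. By Fact~\ref{qe}, all the $u_\gamma$ with $\gamma\ge\alpha$ have the same type over $D$. Their mutual distances are $1/2$. Hence $u_\alpha\notin\acl(D)$.

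So $a$ is not $M$-independent from $B$ over $C$. Since $\kappa$ was arbitrary, thorn-independence does not have local character.
\end{proof}

\begin{rem}\label{conflict}
Dense linear orders and real closed fields are thus rosy theories whose randomizations are not even real rosy. The opposite is stated in \cite{AGK2}, where a relation is built by combining pointwise thorn-independence with independence of the event algebras.

The configuration above shows that these two conditions together do not satisfy base monotonicity. Take $T=DLO$, let $\varphi$ be $x<y$, and take $x_i=y_i$. Then $a$ is pointwise thorn-independent from $B$ over $B_\alpha$, and it defines no new event over $B_\alpha$. But once $d_\alpha$ is added to the base, $a$ defines the event $S_\alpha$. This event is definable over $B$, and is independent of all events definable over the enlarged base.
\end{rem}

Theorem~\ref{main} describes what can be interpreted in $T^R$, which suggests a reconstruction question.

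\begin{problem}
If $T_1^R$ and $T_2^R$ are bi-interpretable, are $T_1$ and $T_2$ bi-interpretable as continuous theories? Is a Roelcke precompact Polish group $G$ determined by $L^0(\Omega,G)\rtimes Aut(\Omega)$?
\end{problem}

\end{document}
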